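\documentclass{amsart}

\usepackage{amsmath, amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Br}{\mathsf{Br}}
\newcommand{\BT}{\mathsf{BT}}
\newcommand{\Ger}{\mathsf{Ger}}
\newcommand{\Lie}{\mathsf{Lie}}
\newcommand{\Tw}{\operatorname{Tw}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\mD}{\mathfrak{D}}
\newcommand{\ma}{\mathfrak{a}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\pa}{\partial}
\newcommand{\de}{\delta}
\newcommand{\tr}[2]{\langle #1, #2 \rangle}

\title{Solutions of Deligne's conjecture commute with twisting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dolgushev and Willwacher proved that every solution $\Ger_\infty \to \Br$ of Deligne's conjecture is homotopic to one that is compatible with twisting by Maurer-Cartan elements. We give a short proof of a stronger statement: every morphism $\Ger_\infty \to \Br$ that preserves the Lie bracket is already compatible with twisting, and the explicit formula of Dolgushev and Willwacher returns it unchanged. The proof is an induction on arity. It uses a degree count and one comparison of coefficients of trees.
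\end{abstract}

\maketitle

\section{Introduction}

A Maurer-Cartan element of a dg Lie algebra gives rise to a new differential on that algebra. Many richer structures can be twisted in a similar way. To organize such constructions, Willwacher \cite{W} introduced a functor $\Tw$ on dg operads under the shifted homotopy Lie operad $\Lambda\Lie_\infty$. Dolgushev and Willwacher \cite{DW} showed that $\Tw$ is a comonad, and that a coalgebra structure $c : \cO \to \Tw\cO$ provides a rule for twisting $\cO$-algebras.

Two such coalgebras are the homotopy Gerstenhaber operad $\Ger_\infty$ and the braces operad $\Br$ of Kontsevich and Soibelman \cite{KS}. The latter is a suboperad of $\Tw\BT$, where $\BT$ is the operad of brace trees. Following \cite{DW}, we call a quasi-isomorphism $F : \Ger_\infty \to \Br$ a solution of Deligne's conjecture. The main theorem of that paper \cite[Theorem 1.1]{DW} says that $F$ is homotopic to a quasi-isomorphism $F' : \Ger_\infty \to \Br$ which is a homomorphism of $\Tw$-coalgebras, namely to
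\begin{equation}
\label{F-pr}
F' = \Tw(\eta \circ F) \circ c\,.
\end{equation}
Here $\eta : \Tw\BT \to \BT$ is the counit.

In this note we show that formula \eqref{F-pr} does not change $F$.

\begin{thm}
\label{thm:main}
Let $F : \Ger_\infty \to \Br$ be a morphism of dg operads which sends the Lie bracket to the Lie bracket. Then
\begin{itemize}
\item $F$ is a homomorphism of $\Tw$-coalgebras, and
\item the map $F'$ defined by \eqref{F-pr} is equal to $F$.
\end{itemize}
\end{thm}

All assertions of \cite[Theorem 1.1]{DW} follow, with the constant homotopy.

The condition on the bracket belongs to the setting of \cite{DW}. It is not displayed in Theorem 1.1 there, but it is assumed in Theorem 10.1 and Proposition 10.3, from which that theorem is derived. An arbitrary quasi-isomorphism multiplies the bracket by a nonzero scalar. In Subsection \ref{sec:scalar} we explain why this scalar has to be normalized, and we extend Theorem \ref{thm:main} to all its values.

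Theorem \ref{thm:main} also sharpens \cite[Corollary 1.2]{DW}. For an $A_\infty$-algebra $A$, let $\ma_A$ be the action of $\Br$ on the Hochschild complex $C^\bullet(A)$, and put $F_A = \ma_A \circ F$. Suppose that $C^\bullet(A)$ has a complete descending filtration compatible with this action, and let $\alpha \in \cF_1 C^\bullet(A)$ be a Maurer-Cartan element. We can deform $A$ by $\alpha$ and obtain an $A_\infty$-algebra $A^\alpha$. We can also twist $F_A$ by $\alpha$ and obtain a $\Ger_\infty$-structure $F_A^\alpha$.

\begin{corollary}
\label{cor:main}
For every $F$ as in Theorem \ref{thm:main}, we have $F_{A^\alpha} = F_A^\alpha$.
\end{corollary}

Let us compare our argument with earlier ones. The proof in \cite{DW} has two parts. The first produces a homotopy between $F$ and $F'$ as maps to $\Tw\BT$. It rests on the facts that $\Tw$ preserves quasi-isomorphisms, that $\Br \to \Tw\BT$ is a quasi-isomorphism, and that $\Ger_\infty$ and $\Tw\BT$ are homotopy fixed points of $\Tw$. The second part is a combinatorial analysis showing that $F'$ takes values in $\Br$. Laplante-Anfossi, Petr and Shende \cite{LPS} recovered the first part from a description of $\Tw$ by an adjunction, and they refer to \cite{DW} for the second. Our proof needs neither part, and it involves no computation of cohomology. We take from \cite{DW} only the constructions of the objects in the statement, and we prove every identity about them that we use.

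Some of the ingredients are known. The degree count for maps out of $\Ger_\infty$ goes back to Tamarkin \cite{T}; see \cite[Lemma 5.2]{CVdB}. The idea of explaining twisting by a unit in the Koszul dual operad, used in Section \ref{sec:linear}, is due to Dotsenko, Shadrin and Vallette \cite[Section 4.5]{DSV}; see also \cite{LPS}. The argument closest to our induction is that of Calaque and Van den Bergh \cite[Proposition 5.5]{CVdB}, which generalizes a lemma of Halbout. It uses one of the same $\Ger_\infty$-relations to show that certain higher operations vanish on a perfect Lie subalgebra.

\subsection{Structure of the paper}
Section \ref{sec:prelim} contains the definitions. In Section \ref{sec:linear} we express both coalgebra structures through a derivation $\de$ and compute its commutator with the differential. In Section \ref{sec:proof} we show that $F$ commutes with $\de$, and we deduce Theorem \ref{thm:main} and Corollary \ref{cor:main}.

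\section{Preliminaries}
\label{sec:prelim}

We work over a field of characteristic $0$. Differentials have degree $+1$, and so does the suspension $\bs$. Inputs of operations are indexed by finite sets, and $u \circ_s v$ is the insertion of $v$ into the input $s$ of $u$. The letters $x,y,z$ denote additional inputs. Apart from notation, the definitions below are those of \cite[Sections 3, 4 and 7--9]{DW}.

\subsection{The comonad $\Tw$}
Let $\cO$ be a dg operad under $\Lambda\Lie_\infty$. An element of $\Tw\cO(S)$ of degree $d$ is a sequence $u = (u_r)_{r \ge 0}$, where $u_r \in \cO(\{1,\dots,r\} \sqcup S)$ has degree $d-2r$ and is symmetric in the inputs $1,\dots,r$. We write $u_R$ for $u_r$ with these inputs indexed by a set $R$ of cardinality $r$. The insertions are
\begin{equation}
\label{Tw-ins}
(u \circ_s v)_R = \sum_{R = R' \sqcup R''} u_{R'} \circ_s v_{R''}\,.
\end{equation}
The differential of $\Tw\cO$ will be needed only for $\cO = \BT$, where it is given by \eqref{diff-BT} below.

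The functor $\Tw$ acts on morphisms componentwise. Its counit and comultiplication are
\begin{equation}
\label{comonad}
\eta(u) = u_0\,, \qquad \big(\mD(u)_R\big)_{R'} = u_{R \sqcup R'}\,.
\end{equation}
In particular, $\Tw(\eta) \circ \mD$ is the identity. A homomorphism of $\Tw$-coalgebras is a morphism $F$ of dg operads under $\Lambda\Lie_\infty$ such that $\Tw(F) \circ c = c \circ F$.

\subsection{The operad $\Ger_\infty$}
Let $\cG = \Lambda^{-2}\Ger$ be the Gerstenhaber operad, regraded so that the product has degree $2$ and the bracket has degree $1$. This regrading is even, so it affects no signs. The space $\cG(S)$ has a basis of monomials, which are products of basic Lie words containing each variable $b_s$, $s \in S$, exactly once. We write $w^*$ for the elements of the dual basis of $\cG(S)^*$. For a nonempty subset $B \subseteq S$, let
\[
\Delta_B : \cG(S)^* \to \cG\big((S \setminus B) \sqcup \{z\}\big)^* \otimes \cG(B)^*\,,
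\qquad \Delta_B\, \xi = \sum \xi'_B \otimes \xi''_B\,,
\]
be the transpose of $\circ_z$.

The graded operad $\Ger_\infty$ is free on the spaces $\bs\,\cG(S)^*$ with $|S| \ge 2$. We call their homogeneous elements \emph{generators}. The differential is
\begin{equation}
\label{diff-Ger}
\pa(\bs\xi) = - \sum_{B \subsetneq S,\ |B| \ge 2}\ \sum\, (-1)^{|\xi'_B|}\, \bs\xi'_B \circ_z \bs\xi''_B\,.
\end{equation}
A monomial in $n$ variables contains $n-1$ binary operations, so its degree is at least $n-1$. Therefore
\begin{equation}
\label{deg-Ger}
\text{a generator of arity $n$ has degree at most $2-n$.}
\end{equation}

The generators $\ell_n = \bs(b_1 \cdots b_n)^*$, of degree $3-2n$, generate the suboperad $\Lambda\Lie_\infty$. The Lie bracket of $\Ger_\infty$ is $\beta_{yz} = \bs(b_y b_z)^*$. The coalgebra structure is the map of operads determined by
\begin{equation}
\label{c-Ger}
c(\bs w^*)_r = \bs(b_1 \cdots b_r\, w)^*\,,
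\end{equation}
where $w$ is a monomial and $b_1, \dots, b_r$ are new variables.

\subsection{The operads $\BT$, $\Tw\BT$ and $\Br$}
A \emph{tree} on a set $S$ is a nonempty planar rooted tree in which some vertices are labeled bijectively by $S$. The other vertices are called \emph{neutral}. (We omit the auxiliary root vertex and root edge drawn in \cite{DW}.) Edges have degree $-1$ and neutral vertices have degree $2$. Thus a tree with $n$ labeled and $r$ neutral vertices has degree $1-n+r$.

The insertion $T \circ_s T'$ is obtained by putting $T'$ in place of the vertex $s$ and reattaching the children of $s$ to vertices of $T'$, in all ways that keep their left-to-right order. Each term carries a sign $\pm 1$ coming from the reordering of edges. Neither the terms nor the signs depend on which vertices are neutral.

The trees without neutral vertices form a basis of the operad $\BT$. The set of all trees is a basis of $\Tw\BT$: a tree with $r$ neutral vertices stands for the sequence whose only nonzero component is the sum of the $r!$ numberings of these vertices. Hence
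\begin{equation}
\label{deg-BT}
\text{the arity $n$ part of $\Tw\BT$ vanishes in degrees less than $1-n$.}
\end{equation}

Let $\tr{p}{q}$ be the tree with two vertices in which $q$ is the child of $p$, and let $\bullet$ denote a neutral vertex. We put
\[
\beta_{yz} = \tr{y}{z} + \tr{z}{y}\,, \qquad
\kappa_z = \tr{\bullet}{z} + \tr{z}{\bullet}\,, \qquad
\gamma = \tr{\bullet}{\bullet}\,.
\]
The element $\beta$ is the Lie bracket. The map from $\Lambda\Lie_\infty$ sends $\ell_2$ to $\beta$, and it sends $\ell_n$ to zero for $n \ge 3$.

For a tree $T$ on $S$, let $\de_y T$ be the sum of all trees on $S \sqcup \{y\}$ obtained by giving the label $y$ to one neutral vertex of $T$. The differential of $\Tw\BT$ is
\begin{equation}
\label{diff-BT}
\pa T = \kappa_z \circ_z T - (-1)^{|T|} \Big( \sum_{s \in S} T \circ_s \kappa_s + (\de_z T) \circ_z \gamma \Big)\,.
\end{equation}

The dg suboperad $\Br \subset \Tw\BT$ is spanned by the trees in which every neutral vertex has at least two children. The coalgebra structure on $\Tw\BT$ is $c = \mD$, and the one on $\Br$ is its restriction.

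\section{The linear term of the coalgebra structures}
\label{sec:linear}

The operator $\de_y$ on $\Tw\BT$ has degree $-2$. Since insertion treats neutral and labeled vertices alike, it satisfies the Leibniz rule
\begin{equation}
\label{Leibniz}
\de_y(u \circ_s v) = (\de_y u) \circ_s v + u \circ_s (\de_y v)\,.
\end{equation}
We define an operator $\de_y : \Ger_\infty(S) \to \Ger_\infty(S \sqcup \{y\})$ of degree $-2$ by the same rule and by
\[
\de_y(\bs w^*) = \bs(b_y\, w)^*\,.
\]
It sends generators to generators. In both operads $\de_y$ and $\de_z$ commute. Finally, for an element $u$ of either operad with set of inputs $S$, we put
\begin{equation}
\label{ad}
\ad_y u = \beta_{yz} \circ_z u - (-1)^{|u|} \sum_{s \in S} u \circ_s \beta_{ys}\,.
\end{equation}

\begin{prop}
\label{prop:delta}
In both $\Ger_\infty$ and $\Tw\BT$ we have
\begin{equation}
\label{Taylor}
c(u)_r = \de_1 \cdots \de_r\, u\,.
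\end{equation}
Moreover, if $u$ is a generator of $\Ger_\infty$ or any element of $\Tw\BT$, then
\begin{equation}
\label{Cartan}
\de_y \pa u - \pa \de_y u = \ad_y u\,.
\end{equation}
\end{prop}

Equation \eqref{Cartan} is just the component $r=1$ of the axiom that $c$ commutes with the differentials. We verify it directly, so as not to rely on that fact.

\begin{proof}
Consider $\Tw\BT$ first. By the definition of $\de_y$, we have $(\de_y u)_R = u_{R \sqcup \{y\}}$. Together with \eqref{comonad}, this gives \eqref{Taylor}. Next, $\de_y \kappa_z = \beta_{yz}$ and $\de_y \gamma = \kappa_y$. Applying $\de_y$ to \eqref{diff-BT}, we therefore get
\[
\de_y \pa T = \ad_y T + \kappa_z \circ_z \de_y T
- (-1)^{|T|} \Big( \sum_{s \in S} (\de_y T) \circ_s \kappa_s + (\de_z T) \circ_z \kappa_y + (\de_z \de_y T) \circ_z \gamma \Big)\,.
\]
Since $(\de_z T) \circ_z \kappa_y = (\de_y T) \circ_y \kappa_y$, the right hand side is $\ad_y T + \pa \de_y T$.

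Now consider $\Ger_\infty$. By \eqref{Leibniz} and \eqref{Tw-ins}, the map $u \mapsto (\de_1 \cdots \de_r u)_{r \ge 0}$ respects insertions. It agrees with \eqref{c-Ger} on generators, so \eqref{Taylor} holds.

To prove \eqref{Cartan}, let $e : \cG(S \sqcup \{y\}) \to \cG(S)$ be the substitution of a unit $1$ for $b_y$, where $1 \cdot b = b$ and $\{1,b\} = 0$. This even map sends $b_y w$ to $w$ and kills the monomials in which $b_y$ stands inside a bracket. Hence its transpose satisfies
\[
\de_y(\bs\xi) = \bs\, e^*\xi \quad \text{for } |S| \ge 2\,, \qquad \bs\, e^*(b_z^*) = \beta_{yz}\,.
\]
Substituting $1$ for $b_y$ commutes with substituting an expression for another variable. Dually, for every nonempty $B \subseteq S$,
\[
\Delta_B\, e^* \xi = (e^* \otimes \mathrm{id}) \Delta_B\, \xi\,, \qquad
\Delta_{B \sqcup \{y\}}\, e^* \xi = (\mathrm{id} \otimes e^*) \Delta_B\, \xi\,.
\]
Let $u = \bs\xi$ be a generator with set of inputs $S$, and expand $\pa \de_y u$ by \eqref{diff-Ger}. The subsets of $S \sqcup \{y\}$ that occur are of three kinds.
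\begin{itemize}
\item The subsets $B$ and $B \sqcup \{y\}$ with $B \subsetneq S$ and $|B| \ge 2$ contribute $\de_y \pa u$.
\item The subset $S$ contributes $-\beta_{yz} \circ_z u$, because $\Delta_S\, \xi = b_z^* \otimes \xi$.
\item A subset $\{s,y\}$ contributes $-(-1)^{|\xi|}\, u \circ_s \beta_{ys} = (-1)^{|u|}\, u \circ_s \beta_{ys}$, because $\Delta_{\{s\}}\, \xi = \xi \otimes b_s^*$.
\end{itemize}
The total is $\de_y \pa u - \ad_y u$.
\end{proof}

\section{Every solution of Deligne's conjecture is compatible with twisting}
\label{sec:proof}

The key observation is the following. Note that the sum in \eqref{missing} has no term for the input $x$.

\begin{lemma}
\label{lem:leaf}
Suppose that $t \in \Tw\BT(S \sqcup \{x\})$ satisfies
\begin{equation}
\label{missing}
\beta_{yz} \circ_z t = \pm \sum_{s \in S} t \circ_s \beta_{ys}\,.
\end{equation}
Then $t = 0$.
\end{lemma}

\begin{proof}
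Fix a tree $T$ on $S \sqcup \{x\}$, and let $T^+$ be obtained from $T$ by adding a leaf $y$ as the leftmost child of $x$. We compare the coefficients of $T^+$ in \eqref{missing}.

Let $U$ be a tree on $S \sqcup \{x\}$, and let $s \in S$. In $\tr{y}{z} \circ_z U$ and in every term of $U \circ_s \tr{y}{s}$, the vertex $y$ is not a leaf. In every term of $U \circ_s \tr{s}{y}$, it is a child of $s \ne x$. So none of these contains $T^+$. Finally, $\tr{z}{y} \circ_z U$ is the signed sum of all trees obtained by adding a leaf $y$ to $U$. It contains $T^+$ only for $U = T$, and then with coefficient $\pm 1$.

Thus the coefficient of $T^+$ is zero on the right of \eqref{missing}, and on the left it is, up to sign, the coefficient of $T$ in $t$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:main}}
We regard $F$ as a map to $\Tw\BT$ and consider
\[
E = F \de_x - \de_x F \ :\ \Ger_\infty(S) \to \Tw\BT(S \sqcup \{x\})\,.
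\]
These maps have degree $-2$ and enjoy three properties.
\begin{itemize}
\item[{\bf P1}] $E(u \circ_s v) = Eu \circ_s Fv + Fu \circ_s Ev$. This follows from \eqref{Leibniz}.

\item[{\bf P2}] $E \pa h = \pa E h$ for every generator $h$. Indeed, \eqref{Cartan} gives $E\pa h - \pa E h = F \ad_x h - \ad_x F h$, and this is zero because $F$ preserves the bracket.

\item[{\bf P3}] $E\beta = 0$, and $E \de_y h = 0$ for every generator $h$. Indeed, $E\beta$ has arity $3$ and degree $-3$. If $h$ has arity $n$, then $E\de_y h$ has arity $n+2$ and, by \eqref{deg-Ger}, degree at most $-2-n$. Both elements vanish by \eqref{deg-BT}.
\end{itemize}

We show that $E = 0$. By {\bf P1}, it is enough to treat generators. Let $g$ be a generator with set of inputs $S$, and assume by induction that $E$ kills all generators of smaller arity. We apply $E$ to the identity
\[
\ad_y g = \de_y \pa g - \pa \de_y g\,.
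\]
Since $\de_y g$ is a generator, {\bf P2} and {\bf P3} give $E \pa \de_y g = \pa E \de_y g = 0$. By \eqref{diff-Ger} and \eqref{Leibniz}, the element $\de_y \pa g$ is a linear combination of terms $(\de_y g') \circ_z g''$ and $g' \circ_z (\de_y g'')$, where $g'$ and $g''$ are generators of smaller arity. (In arity $2$ there are no such terms.) The map $E$ kills each factor, by {\bf P3} or by the induction hypothesis. So $E \de_y \pa g = 0$ by {\bf P1}.

Consequently $E \ad_y g = 0$. Using \eqref{ad}, {\bf P1} and $E\beta = 0$, we rewrite this as
\[
\beta_{yz} \circ_z Eg = (-1)^{|g|} \sum_{s \in S} Eg \circ_s \beta_{ys}\,.
\]
Lemma \ref{lem:leaf} gives $Eg = 0$, which completes the induction.

We have proved that $F\de_x = \de_x F$. By \eqref{Taylor}, this implies
\[
\Tw(F) \circ c = c \circ F\,.
\]
For $n \ge 3$ we have $3-2n < 1-n$, so $F(\ell_n) = 0$ by \eqref{deg-BT}. Hence $F$ is a morphism under $\Lambda\Lie_\infty$, and thus a homomorphism of $\Tw$-coalgebras. Finally,
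\[
F' = \Tw(\eta) \circ \Tw(F) \circ c = \Tw(\eta) \circ \mD \circ F = F\,.
\]
Theorem \ref{thm:main} is proved. \hfill \qed

\subsection{Quasi-isomorphisms that rescale the bracket}
\label{sec:scalar}
Let $F : \Ger_\infty \to \Br$ be an arbitrary quasi-isomorphism of dg operads. In arity $2$, the degree $-1$ part of $\Br$ is spanned by $\tr{y}{z}$ and $\tr{z}{y}$. Since the bracket is symmetric, $F(\beta) = \lambda\beta$ for a scalar $\lambda$. The differential of $\Ger_\infty$ vanishes in arity $2$, so $\lambda \neq 0$.

By \eqref{deg-BT}, the element $\beta \in \Br$ is not a coboundary. Hence $\lambda$ is determined by the map that $F$ induces on cohomology, and so by the homotopy class of $F$. A homomorphism of $\Tw$-coalgebras has $\lambda = 1$ by definition. With the standard structure on $\Br$, the conclusion of \cite[Theorem 1.1]{DW} is therefore impossible unless $F$ preserves the bracket.

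For general $\lambda$, let $\theta$ be the automorphism of the dg operad $\Br$ which multiplies the arity $n$ part by $\lambda^{n-1}$. Then Theorem \ref{thm:main} applies to $\theta^{-1} \circ F$. Equivalently, $F$ itself is a homomorphism of $\Tw$-coalgebras once $\Br$ is given the bracket $F(\beta) = \lambda\beta$ and the coalgebra structure transported along $\theta$, that is, $c(u)_r = \lambda^r \de_1 \cdots \de_r\, u$.

\subsection{The proof of Corollary \ref{cor:main}}
Let $m \in C^\bullet(A)$ be the $A_\infty$-structure of $A$. The operation $\ma_A(T)$ is obtained from the action of $\BT$ on cochains by placing $m$ at each neutral vertex of $T$. For $A^\alpha$ one places $m + \alpha$ there instead. Both cochains have even degree, so multilinear expansion gives
\[
\ma_{A^\alpha}(T) = \sum_{r \ge 0} \frac{1}{r!}\, \ma_A(\de_1 \cdots \de_r\, T)(\alpha, \dots, \alpha, -)\,.
\]
On the other hand, the twisted $\Ger_\infty$-structure is by definition
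\[
F_A^\alpha(u) = \sum_{r \ge 0} \frac{1}{r!}\, \ma_A\big(F(c(u)_r)\big)(\alpha, \dots, \alpha, -)\,.
\]
Theorem \ref{thm:main} and \eqref{Taylor} give $F(c(u)_r) = \de_1 \cdots \de_r\, F(u)$. Hence $F_A^\alpha(u) = \ma_{A^\alpha}(F(u)) = F_{A^\alpha}(u)$. \hfill \qed

\end{document}
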